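\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{theorem}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the off-diagonal Ramsey numbers of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ajtai--Koml\'os--Szemer\'edi bound on off-diagonal Ramsey numbers from cliques to all graphs, in terms of the degree sequence. It follows that the maximum of $R(3,3,G)$, and that of $R(4,G)$, over graphs $G$ with $m$ edges and no isolated vertices is
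$$\Theta\bigg( \frac{m^{3/2}}{(\log m)^2} \bigg),$$
so that cliques are extremal up to a constant factor. For $R(s,G)$ with $s \ge 5$ we obtain the correct power of the logarithm. We also show that the maximum of $R(3,G)$ over graphs with $n$ vertices and $m \ge 2n$ edges has order $m / \log(m/n)$.
\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G$ and integers $s_1,\ldots,s_r \ge 3$, let $R(s_1,\ldots,s_r,G)$ be the least $N$ such that, whenever the edges of $K_N$ are coloured with $1,\ldots,r$ and blue, there is a copy of $K_{s_i}$ in some colour $i$ or a blue copy of $G$. We write $k$ in place of $G$ when $G = K_k$. Throughout, $s_1,\ldots,s_r$ are fixed, implicit constants may depend on them, and
$$D = \sum_{i = 1}^r (s_i - 2).$$
The method of Ajtai, Koml\'os and Szemer\'edi~\cite{AKSz}, extended to several colours in~\cite{AR,HW}, gives
\begin{equation}\label{eq:AKS}
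R(s_1,\ldots,s_r,k) = O\bigg( \frac{k^{D+1}}{(\log k)^D} \bigg).
\end{equation}
A matching lower bound was proved for $R(3,k)$ by Kim~\cite{Kim}, and very recently for $R(3,\ldots,3,k)$ by Andrades, Campos and Morris~\cite{ACM} and for $R(4,k)$ by Chen~\cite{Chen}. Following the work of Mattheus and Verstra\"ete~\cite{MV} and Brada\v{c}~\cite{Br}, it is also known~\cite{OAI} (see also~\cite{Chen}) that~\eqref{eq:AKS} is sharp for $R(s,k)$ up to a factor of $(\log k)^{o(1)}$ for every $s$.

Now that cliques are so well understood, one can ask whether they are the hardest graphs to find. This question goes back to Harary, who conjectured that $R(3,G) \le 2m+1$ for every graph with $m$ edges and no isolated vertices. His conjecture was proved by Sidorenko~\cite{Sid} and by Goddard and Kleitman~\cite{GK}, and here trees, not cliques, are extremal. The problem for larger forbidden cliques was studied by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} and by Sudakov~\cite{Sud}, who proved that
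\begin{equation}\label{eq:Sudakov}
R(s,G) = O\bigg( \frac{m^{(s-1)/2}}{(\log m)^{(s-3)/2}} \bigg).
\end{equation}
We will improve~\eqref{eq:Sudakov} by a factor of $(\log m)^{(s-1)/2}$, and show that, as soon as $D \ge 2$, every graph satisfies the same bound as a clique with the same number of edges.

\begin{theorem}\label{thm:edges}
If $D \ge 2$, then every graph $G$ with $m \ge 2$ edges and no isolated vertices satisfies
$$R(s_1,\ldots,s_r,G) = O\bigg( \frac{m^{(D+1)/2}}{(\log m)^D} \bigg).$$
\end{theorem}

A graph with $m$ edges may contain a clique on $\lfloor \sqrt{2m} \rfloor$ vertices. By the results quoted above, Theorem~\ref{thm:edges} therefore determines the maxima of $R(3,\ldots,3,G)$ and of $R(4,G)$ up to a constant factor, and the maximum of $R(s,G)$ up to a factor of $(\log m)^{o(1)}$.

For a single triangle the answer also depends on the number of vertices. Our second theorem covers the whole range between the linear bound of~\cite{GK,Sid} and the order of $R(3,k)$.

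\begin{theorem}\label{thm:triangle}
Let $2n \le m \le \binom{n}{2}$. The maximum of $R(3,G)$ over all graphs $G$ with $n$ vertices and $m$ edges is
$$\Theta\bigg( \frac{m}{\log(m/n)} \bigg).$$
\end{theorem}

Both upper bounds come from the following theorem, which is the main result of the paper. Set $\phi(x) = x / \log x$ for $x \ge e$, and $\phi(x) = e$ for $0 \le x \le e$.

\begin{theorem}\label{thm:main}
If $G$ has degree sequence $d_1 \ge \cdots \ge d_n$, then
$$R(s_1,\ldots,s_r,G) = O\Big( \max_{1 \le i \le n} \, i \cdot \phi\big( \min\{ d_i, i \} \big)^D \Big).$$
\end{theorem}

For $G = K_k$ this is~\eqref{eq:AKS}. It is also sharp for graphs that are very far from being cliques. Let $G(n,m)$ denote a uniformly random graph with $n$ vertices and $m$ edges.

\begin{theorem}\label{thm:random}
Let $s_1,\ldots,s_r \in \{3,4\}$ and $d = m/n$, where $2 \le d \le \sqrt{n}$. With high probability
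$$R\big( s_1,\ldots,s_r,G(n,m) \big) = \Theta\bigg( n \Big( \frac{d}{\log d} \Big)^D \bigg).$$
If every $s_i$ is equal to $3$ then this holds for $2 \le d \le n / \log n$, and if moreover $r = 1$ then it holds for all $d \ge 2$.
\end{theorem}

We should say plainly that we make no progress on the two central problems for cliques, namely the order of $R(s,k)$ for $s \ge 5$ and the leading constant of $R(3,k)$. The factor of $(\log m)^{o(1)}$ that remains for $s \ge 5$ is inherited from the first of these.

To prove Theorem~\ref{thm:main} we divide the vertices of $G$ according to their degrees, as in~\cite{Sud}. Those of high degree go into a blue clique, and those of low degree are embedded greedily. The logarithms are gained on the vertices in between, which we embed by a random process with weights. This process is modelled on Johansson's colouring argument~\cite{Joh} (see also~\cite{AKS,ABD} for graphs with sparse neighbourhoods and for general conflict graphs), and it treats one vertex at a time, like the procedure of Martinsson and Steiner~\cite{MS}. In Johansson's argument the local lemma ensures that every vertex succeeds, but here a vertex of high degree may influence all of the others. We therefore let a few vertices fail, and reserve in advance three places in the blue clique for each vertex, to be used if it does.

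In Section~\ref{sec:deduce} we deduce the upper bounds in the other three theorems from Theorem~\ref{thm:main}, and in Section~\ref{sec:construction} we prove the lower bounds. Section~\ref{sec:outline} outlines the proof of Theorem~\ref{thm:main} and states the embedding lemma on which it rests. We prove that lemma in Sections~\ref{sec:process} and~\ref{sec:embedding}, and finish the proof in Section~\ref{sec:final}.

\section{Deducing the upper bounds from Theorem~\ref{thm:main}}\label{sec:deduce}

Let $\Phi(G)$ denote the maximum in Theorem~\ref{thm:main}. We will often use that $\phi$ is non-decreasing, and that
\begin{equation}\label{eq:phi}
\phi(\lambda x) \le \lambda \, \phi(x) \qquad \text{for all } \lambda \ge 1.
\end{equation}
Note also that if $G$ has $m$ edges, then $d_i \le 2m/i$ for every $i$.

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Put $k = \sqrt{2m}$; we may assume that $k$ is large. A term of $\Phi(G)$ with $i \le k$ is at most $k \phi(k)^D$. If $i > k$, then set $x = 2m/i$, and note that $1 \le x \le k$ because $n \le 2m$. The corresponding term is at most $k^2 \phi(x)^D / x$. Since $D \ge 2$, the function $\phi(x)^D / x$ is eventually increasing and tends to infinity, so this is also at most $k \phi(k)^D$. Hence $\Phi(G) \le k \phi(k)^D$, as required.
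\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:triangle}]
Here $D = 1$, and~\eqref{eq:phi} gives
$$i \cdot \phi(d_i) \le i \cdot \phi(2m/i) \le n \cdot \phi(2m/n) = \frac{2m}{\log(2m/n)}$$
for every $i \le n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:random}]
The number of edges of $G(n,m)$ that meet a given set of $i$ vertices is hypergeometric with mean at most $2id$, so it is at least $y$ with probability at most $2^{-y}$ whenever $y \ge 12id$. Take $y = 12id + 4i \log(en/i)$, and sum over $i$ and over the at most $(en/i)^i$ sets of size $i$. With high probability we then have $d_i = O\big( d \log(en/i) \big)$ for all $i$. By~\eqref{eq:phi}, every term of $\Phi$ is therefore
$$O\Big( i \big( \log(en/i) \big)^D \phi(d)^D \Big) = O\big( n \phi(d)^D \big),$$
as claimed.
\end{proof}

\section{The construction}\label{sec:construction}

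In this section we prove the lower bound in Theorem~\ref{thm:random}, which contains the lower bound in Theorem~\ref{thm:triangle}. The idea of testing a random graph against a blow-up of a small colouring appears in the work of Brandt~\cite{Bra} and of Graham, R\"odl and Ruci\'nski~\cite{GRR}, and we superimpose the colours at random, following Alon and R\"odl~\cite{AR}. The graphs that we blow up are provided by the next lemma. For $s = 3$ it follows from the main theorem of Guo and Warnke~\cite{GW}, applied to a complete graph on $\lceil q^2 \log q \rceil$ vertices, and for $s = 4$ it is due to Mattheus and Verstra\"ete~\cite{MV}.

\begin{lemma}\label{lem:hosts}
There is a constant $A$ such that the following holds for $s \in \{3,4\}$ and every sufficiently large power of two $q$. There are a $K_s$-free graph $F_s$ with at most $q^4$ vertices and an integer $k_s \ge 4$, with
$$k_s \le \frac{A \cdot v(F_s)}{q^{s-2}}, \qquad k_3 \le Aq \log q \qquad \text{and} \qquad k_4 \le Aq^2,$$
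such that every set of $k_s$ vertices of $F_s$ spans at least $k_s^2 / (Aq)$ edges.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:random}]
Let $\eps > 0$ be a sufficiently small constant. The Ramsey number is at least $n$, so we may assume that $d$ is large in terms of $\eps$. Let $q$ be the largest power of two with $q \le \eps d / \log d$, and set $N = \lfloor \eps n q^D \rfloor$.

We will choose maps $f_i \colon [N] \to V(F_{s_i})$ for $i \in [r]$. A pair $xy$ receives the least colour $i$ for which $f_i(x)f_i(y)$ is an edge of $F_{s_i}$, and is blue if there is no such $i$. There is then no $K_{s_i}$ in colour $i$. A \emph{box} is a set of the form
$$\big\{ x \in [N] : f_i(x) \in X_i \text{ for all } i \big\}, \qquad \text{where } |X_i| = 4r k_{s_i} \text{ for each } i.$$

\begin{claim}\label{claim:boxes}
The maps can be chosen so that every box has fewer than $n/2$ elements.
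\end{claim}

\begin{proof}
If $r = 1$ and $s_1 = 3$, then make the fibres of $f_1$ as equal as possible. A box has at most $4k_3 \big( N / v(F_3) + 1 \big) \le 4A\eps n + 4A \eps d < n/2$ elements.

Otherwise choose all values of the maps uniformly and independently. The size of a given box is binomial with mean at most $\eps (4rA)^r n \le n/12$, so it is at least $n/2$ with probability at most $2^{-n/2}$. There are at most $\exp( 16 r^2 k \log q )$ choices for the sets $X_i$, where $k = \max_i k_{s_i}$. Our assumptions on $d$ give $k \log q \le A \eps n$, so the union bound proves the claim.
\end{proof}

\begin{claim}\label{claim:dense}
Every set $S \subset [N]$ of size $n$ spans at least $n^2 / (32 r^2 A q)$ pairs that are not blue.
\end{claim}

\begin{proof}
Let $X_i$ consist of the $4rk_{s_i}$ vertices of $F_{s_i}$ with the most preimages in $S$. By Claim~\ref{claim:boxes}, there is an $i$ for which $S' = \{ x \in S : f_i(x) \notin X_i \}$ has size at least $n/(2r)$. Put $k = k_{s_i}$. Each vertex $z$ of $F_{s_i}$ has $n_z \le n/(4rk) \le |S'|/(2k)$ preimages in $S'$.

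Select each $z$ independently with probability $2k n_z / |S'|$. By Chebyshev's inequality, at least $k$ vertices are selected with probability at least $1/2$, so the selected set spans at least $k^2 / (2Aq)$ edges on average. This average is $(2k / |S'|)^2$ times the number of pairs in $S'$ that $f_i$ maps to edges. There are thus at least $|S'|^2 / (8Aq)$ such pairs.
\end{proof}

A blue copy of $G(n,m)$ induces a map from its vertex set to $\prod_i V(F_{s_i})$, and there are at most $q^{4rn}$ such maps. By Claim~\ref{claim:dense}, each map that can arise determines a set of at least $n^2 / (32r^2Aq)$ pairs, none of which may be an edge of $G(n,m)$. The probability that there is a blue copy is therefore at most
$$q^{4rn} \exp\bigg( - \frac{dn}{16 r^2 A q} \bigg) \le e^{-n},$$
by our choice of $q$. This completes the proof.
\end{proof}

\section{An outline of the proof}\label{sec:outline}

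We turn to Theorem~\ref{thm:main}. Consider a colouring of $K_N$ with no $K_{s_i}$ in colour $i$ for any $i$, and let $\Gamma$ be the graph of edges that are not blue. An \emph{embedding} of a graph into a set $S \subset V(\Gamma)$ will always mean an injection into $S$ that sends edges to \emph{non-edges} of $\Gamma$.

\subsection{Sparse sets and vertices of low degree}

For a non-empty set $S \subset V(\Gamma)$, let $\omega_i(S)$ be the size of the largest clique of colour $i$ in $S$, and define the \emph{rank} of $S$ to be
$$\rk(S) = \sum_{i = 1}^r \big( \omega_i(S) - 1 \big).$$
Thus $\rk(S) \le D$, and $\rk(S) = 0$ exactly when $S$ is independent in $\Gamma$. We will use two standard observations.

\begin{observation}\label{obs:descent}
For every non-empty set $S$ and every $0 < p \le 1$, there is a set $T \subset S$ with
$$\Delta\big( \Gamma[T] \big) \le p|T| \qquad \text{and} \qquad |T| \ge (p/r)^{\rk(S) - \rk(T)} |S|.$$
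\end{observation}

\begin{proof}
Start with $T = S$. While some vertex of $T$ has more than $p|T|$ neighbours in $T$, replace $T$ by the largest of its $r$ monochromatic neighbourhoods in $T$. Each such step lowers the rank, and keeps a proportion at least $p/r$ of the vertices.
\end{proof}

\begin{observation}\label{obs:greedy}
Suppose that $\Delta\big( \Gamma[T] \big) \le p|T|$ and $v(H) \le |T|/2$, and let $U \subset V(H)$ contain every vertex of degree greater than $1/(2p)$. Then every embedding of $H[U]$ into $T$ extends to an embedding of $H$ into $T$.
\end{observation}

\begin{proof}
Add the remaining vertices one by one. At each step the images of the neighbours rule out at most $|T|/2$ places, and fewer than $|T|/2$ places are occupied.
\end{proof}

\subsection{The embedding lemma}

To gain the logarithms, we must handle degrees that are larger than those in Observation~\ref{obs:greedy} by a factor of order $\log(1/p)$. The next lemma does this when there are few triangles, and it allows some vertices to have arbitrarily large degree. For the rest of the paper set $c = 2^{-11}$, and given $p$, write
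$$L = \log(1/p) \qquad \text{and} \qquad t = \frac{cL}{p}.$$

\begin{lemma}\label{lem:embedding}
The following holds for all sufficiently small $p > 0$. Let $\Gamma$ be a graph on $N$ vertices with $\Delta(\Gamma) \le pN$, in which every vertex lies in at most $p^{7/3} N^2$ triangles, and let $I$ be an independent set of $\,\Gamma$ with $2 \le |I| \le pN$. Let $H$ be a graph with at most $p^{-1/20} |I|$ vertices, at most $c|I|$ of which have degree greater than $t$. Then $H$ has an embedding into $V(\Gamma)$.
\end{lemma}

A general graph has degrees at many different scales, but we will need Lemma~\ref{lem:embedding} only once. In Section~\ref{sec:final} we decrease $p$ for as long as the two observations can deal with all vertices of degree at most $1/(2p)$. When this is no longer possible, the set that we have reached contains a large independent set, and either it has few triangles or it contains an independent set that can hold all of the remaining vertices.

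\section{The random process}\label{sec:process}

In this section and the next, $p$, $\Gamma$, $I$ and $H$ are as in Lemma~\ref{lem:embedding}, and $N(z)$ denotes a neighbourhood in $\Gamma$. Let $K$ be the set of vertices of $H$ of degree greater than $t$, let $M = V(H) \setminus K$, and fix an ordering of $M$. Partition $I$ into sets $I_K$ and $I_M$, each of size at least $|I|/3$, and define
$$Z = \big\{ z \in V(\Gamma) \setminus I : |N(z) \cap I_K| \le 20p|I_K| \text{ and } |N(z) \cap I_M| \le 20p|I_M| \big\}.$$
Since $\Delta(\Gamma) \le pN$, each of the two inequalities fails for at most $N/20$ vertices, and hence $|Z| \ge 4N/5$. Finally, set
$$\Lambda = L/16 \qquad \text{and} \qquad W = e^{2\Lambda} = p^{-1/8}.$$

\subsection{The definition of the process}

For each $v \in M$ and $z \in Z$ we maintain a weight $w_v(z)$, initially $1/N$, and a counter $h_v(z)$, initially $0$. Write $\|w_v\| = \sum_z w_v(z)$. In each step we draw a vertex $y$ from a probability measure $\mu$ on $V(\Gamma)$, and we write $a(z) = \mu\big( N(z) \big)$. Each vertex $v \in M$ that is \emph{affected} by the step has provisional weights $\tilde w_v$, which are defined below and do not depend on $y$. Its new weights are
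$$w_v(z) = \tilde w_v(z) \cdot \mathbf{1}\big[ z \notin N(y) \big].$$
There are two kinds of step, and all steps of the first kind come first.\smallskip

\noindent \emph{Reserve steps.} Each $u \in V(H)$ has three reserve steps. In these, $\mu$ is uniform on $I_K$ if $u \in K$, and uniform on $I_M$ if $u \in M$, and we call $y$ a \emph{reserve} of $u$. The affected vertices are the neighbours of $u$ in $M$, and
$$\tilde w_v(z) = \frac{w_v(z)}{1 - a(z)}.$$

\noindent \emph{Main steps.} The vertices $u \in M$ are taken in order. If $\|w_u\| < 1/2$, then $u$ \emph{fails} and nothing changes. Otherwise $\mu = w_u / \|w_u\|$, and we set $y_u = y$. The affected vertices are the later neighbours of $u$ in $M$. For each of these we first increase $h_v(z)$ by $-\log\big( 1 - a(z) \big)$, and then set
$$\tilde w_v(z) = \frac{w_v(z)}{1 - a(z)} \cdot \mathbf{1}\big[ h_v(z) \le \Lambda \big].$$
We also say that $u$ fails if $y_u$ was already drawn in an earlier main step.\smallskip

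A vertex of $M$ can be affected by at most $3t$ reserve steps and at most $t$ main steps, and these steps are known in advance. In a reserve step $a(z) \le 20p$ for all $z \in Z$, and the main steps multiply a weight by at most $e^\Lambda$ in total. Therefore all weights and provisional weights are at most
\begin{equation}\label{eq:cap}
\frac{(1 - 20p)^{-3t} e^\Lambda}{N} \le \frac{e^{120cL + \Lambda}}{N} \le \frac{W}{N}.
\end{equation}
In particular $a(z) \le 2pW \le 1/2$ in every main step, so the process is well defined.

\subsection{Failure is unlikely}

The remainder of this section is devoted to the following lemma.

\begin{lemma}\label{lem:failure}
Each vertex $v \in M$ fails with probability at most $p^{1/5}$.
\end{lemma}

We will follow two quantities through the process, writing each as the sum of its initial value, its conditional expected changes, and a martingale started at zero. Suppose that a quantity can change in at most $T$ steps, and that in each of them its new value is confined, given the past, to an interval of length $b$. Since martingale increments are orthogonal, its martingale part $X$ then satisfies
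\begin{equation}\label{eq:variance}
\Ex\big[ X^2 \big] \le T b^2.
\end{equation}

Fix $v \in M$. For each earlier neighbour $u \in M$ of $v$, consider
$$E_{uv} = \sum_{(z,z')} w_u(z) \, w_v(z'),$$
where the sum is over ordered pairs of vertices of $Z$ that are adjacent in $\Gamma$. Let $E^*_{uv}$ be the value of $E_{uv}$ just before the main step of $u$, and set $Y_v = \sum_u E^*_{uv}$.

\begin{claim}\label{claim:energy}
$\Pr\big( Y_v > 3pt \big) \le \sqrt{L} \, p^{1/4}$.
\end{claim}

\begin{proof}
Initially $E_{uv} \le p$, and at most $8t$ steps affect $u$ or $v$. In any step, $z \notin N(y)$ with probability $1 - a(z)$, and $\big( 1 - a(z) \big) \tilde w(z) \le w(z)$. So a step that affects only one of $u$ and $v$ does not increase $E_{uv}$ in expectation. If both are affected, then we use the bound
$$\Pr\big( z,z' \notin N(y) \big) \le \big( 1 - a(z) \big)\big( 1 - a(z') \big) + \mu\big( N(z) \cap N(z') \big).$$
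The sum of the last term over ordered adjacent pairs is at most twice the expected number of triangles containing $y$. By~\eqref{eq:cap}, the expected increase of $E_{uv}$ is therefore at most $2W^2 p^{7/3}$, and these increases add up to at most
$$16 t W^2 p^{7/3} = 16cL \, p^{13/12} \le p.$$
Hence $E^*_{uv} \le 2p + X_{uv}$, where $X_{uv}$ is the martingale part.

In each step the new value of $E_{uv}$ is obtained from a sum that does not depend on $y$ by deleting at most $2(pN)^2$ terms, each of which is at most $(W/N)^2$. By~\eqref{eq:variance}, it follows that $\Ex|X_{uv}| \le \sqrt{8t} \cdot 2p^2W^2$. There are at most $t$ choices of $u$, so Markov's inequality gives
$$\Pr\big( Y_v > 3pt \big) \le \Pr\bigg( \sum_u |X_{uv}| > pt \bigg) \le \sqrt{32t} \cdot pW^2 \le \sqrt{L} \, p^{1/4},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:failure}]
Consider the quantity
$$Q_v = \sum_{z \in Z} w_v(z) \bigg( 1 - \frac{h_v(z)}{\Lambda} \bigg).$$
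Its terms are non-negative, since $w_v(z) = 0$ once $h_v(z) > \Lambda$. Moreover $Q_v \le \|w_v\|$ at all times, and initially $Q_v \ge 4/5$.

A reserve step does not change the expectation of $Q_v$. Suppose next that $v$ is affected by the main step of $u$. Since $a(z) \le 1/2$, the counter $h_v(z)$ rises by at most $2a(z)$, so the expected new value of the term indexed by $z$ is at least
$$w_v(z) \bigg( 1 - \frac{h_v(z) + 2a(z)}{\Lambda} \bigg),$$
where $w_v$ and $h_v$ are the values before the step. This is true even if the counter passes $\Lambda$, because the displayed expression is then at most zero. As $\mu \le 2w_u$, the expected decrease of $Q_v$ is at most
$$\frac{2}{\Lambda} \sum_{z \in Z} w_v(z) a(z) \le \frac{4E^*_{uv}}{\Lambda}.$$
Thus, when the main step of $v$ begins, we have $\|w_v\| \ge 4/5 - 4Y_v/\Lambda + X_v$, where $X_v$ is the martingale part of $Q_v$.

If $Y_v \le 3pt$, then $4Y_v / \Lambda \le 192c < 1/10$, and so $\|w_v\| < 1/2$ forces $X_v < -1/5$. In each step the choice of $y$ deletes at most $pN$ terms from $Q_v$, each at most $W/N$. By~\eqref{eq:variance} and Chebyshev's inequality, we obtain
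$$\Pr\big( X_v < -1/5 \big) \le 25 \cdot 4t (pW)^2 \le L \, p^{3/4}.$$
Lastly, if $\|w_v\| \ge 1/2$, then $y_v$ repeats an earlier choice with conditional probability at most $2W|M|/N \le 2p^{4/5}$, since $|M| \le p^{19/20} N$. Adding these two bounds to that of Claim~\ref{claim:energy} gives at most $p^{1/5}$ when $p$ is small.
\end{proof}

\section{The proof of Lemma~\ref{lem:embedding}}\label{sec:embedding}

The vertices of $K$, and those that fail, will be sent to distinct reserves. The set of failed vertices depends on the reserves, so we need a statement that holds for all small sets at once. This is a familiar consequence of Hall's theorem.

\begin{lemma}\label{lem:hall}
Let each element of a set $X$ choose three elements of a set $Y$, uniformly and independently. If $\ell \le |Y|$ and $e^2 \ell |X| \le |Y|^2 / 4$, then with probability at least $2/3$ every subset of $X$ of size at most $\ell$ has an injection into $Y$ sending each element to one of its choices.
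\end{lemma}

\begin{proof}
If the conclusion fails, then by Hall's theorem there are, for some $1 \le j \le \ell$, a $j$-subset of $X$ and a $j$-subset of $Y$ containing all of its choices. This has probability at most
$$\sum_{1 \le j \le \ell} \binom{|X|}{j} \binom{|Y|}{j} \bigg( \frac{j}{|Y|} \bigg)^{3j} \le \sum_{1 \le j \le \ell} \bigg( \frac{e^2 j |X|}{|Y|^2} \bigg)^j \le \frac{1}{3},$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
Run the process, and let $F \subset M$ be the set of vertices that fail. By Lemma~\ref{lem:failure} we have $\Ex|F| \le p^{3/20}|I|$, so $|F| \le p^{1/10}|I|$ with probability at least $1 - p^{1/20}$. The reserves are uniform and independent, so we may apply Lemma~\ref{lem:hall} with
$$(X,Y,\ell) = \big( K, \, I_K, \, c|I| \big) \qquad \text{and} \qquad (X,Y,\ell) = \big( M, \, I_M, \, p^{1/10}|I| \big).$$
Its hypotheses hold, since $e^2 \ell |X| / |Y|^2$ is at most $9e^2c^2$ and $9e^2p^{1/20}$, respectively. Hence, with positive probability, we can send the vertices of $K \cup F$ to distinct reserves of their own. Do so, and send each $v \in M \setminus F$ to $y_v$.

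This map is injective, because these vertices $y_v$ are distinct and lie outside $I$. Now let $uv$ be an edge of $H$. If $u,v \in K \cup F$, then both images lie in the independent set $I$. If $u \in K \cup F$ and $v \in M \setminus F$, then $y_v$ is adjacent to no reserve of $u$, since $w_v(y_v) > 0$ when it is drawn. For the same reason, if $u,v \in M \setminus F$ and $u$ comes first, then $y_v \notin N(y_u)$. The map is therefore an embedding.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We return to the colouring of $K_N$ and the graph $\Gamma$ from the start of Section~\ref{sec:outline}. We will use~\eqref{eq:AKS} in the following form, which is obtained by applying it to the colours that occur in $S$: there is a constant $A_0$ such that, for all $x \ge 1$,
\begin{equation}\label{eq:AKS:rank}
|S| \ge A_0 \, x \, \phi(x)^{\rk(S)} \qquad \Longrightarrow \qquad \alpha\big( \Gamma[S] \big) \ge x.
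\end{equation}
Set $B = (2/c)^{D+1}$. Choose a power of two $p_0$ so small that every $p \le p_0$ satisfies the conclusion of Lemma~\ref{lem:embedding}, and also
\begin{equation}\label{eq:p0}
e \le \frac{1}{2p} \le t \le \frac{1}{p^2} \qquad \text{and} \qquad (2L)^D \le p^{-1/(20(D+1))}.
\end{equation}
Write $\Phi = \Phi(G)$, and suppose that $N \ge C\Phi$, where $C$ is large in terms of $r$, $D$, $A_0$ and $p_0$. Our task is to find an embedding of $G$.

Since $\Phi \ge e^D n$, there is a real number $k \ge 1$ with $k\phi(k)^D = \Phi$. Let $p_*$ be the largest power of two that is at most $\min\{ p_0, 1/\phi(k) \}$, and note that
\begin{equation}\label{eq:pstar}
p_* \ge \frac{p_0}{2\phi(k)}.
\end{equation}
For each power of two $p$ with $p_* \le p \le p_0$, let $G_p$ be the subgraph of $G$ induced by the vertices of degree greater than $1/(2p)$, and set
$$\nu = \nu(p) = \max\big\{ \Phi p^D, \, k \big\}.$$
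By~\eqref{eq:pstar} we have $\nu \le (2/p_0)^D \Phi p^D$. Since $C$ is large, it follows that
\begin{equation}\label{eq:room}
\Big( \frac{p}{2r} \Big)^D N \ge B\nu, \qquad \text{and so} \qquad \Big( \frac{p}{2r} \Big)^{D-1} N \ge \frac{B\nu}{p}.
\end{equation}
The degree sequence enters the proof through the following count.

\begin{observation}\label{obs:count}
We have $v(G_p) \le (2L)^D \nu$, and at most $(2/c)^D \nu$ vertices of $G$ have degree greater than $t$.
\end{observation}

\begin{proof}
Suppose that exactly $j \ge 1$ vertices have degree greater than $x$. If $j \ge x$, then $j \phi(x)^D \le \Phi$. If $j < x$, then $j\phi(j)^D \le \Phi$, and so $j \le k$. In either case $j \le \max\{ \Phi / \phi(x)^D, k \}$. It remains to note that $\phi\big( 1/(2p) \big) \ge 1/(2pL)$ and $\phi(t) \ge c/(2p)$, by~\eqref{eq:p0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a pair $(S,p)$ \emph{good} if $p$ is a power of two with $p_* \le p \le p_0$, and
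\begin{itemize}
\item[$(a)$] $\rk(S) \ge 1$ and $|S| \ge (p/2r)^{D - \rk(S)} N$;\smallskip
\item[$(b)$] $\Delta\big( \Gamma[S] \big) \le p|S|$;\smallskip
\item[$(c)$] every embedding of $G_p$ into $S$ extends to an embedding of $G$ into $V(\Gamma)$.
\end{itemize}
Apply Observation~\ref{obs:descent} to $V(\Gamma)$ and $p_0$. The resulting set $T$ has size at least $(p_0/r)^D N \ge 2n$. If $T$ is independent then we are done, and otherwise $(T,p_0)$ is good, by Observation~\ref{obs:greedy}. We may therefore choose a good pair $(S,p)$ with $p$ minimal. By $(c)$, it suffices to embed $G_p$ into $S$.

\begin{claim}\label{claim:independent}
Let $\theta \ge 1$, and let $S' \subset S$ satisfy $|S'| \ge \theta (p/2r)^{D - \rk(S')} N$. Then $S'$ contains an independent set of size at least $\theta^{1/(D+1)} B\nu$.
\end{claim}

\begin{proof}
Suppose first that $p = p_*$, so that $\nu = k$, and put $\lambda = \theta^{1/(D+1)} B$. Using~\eqref{eq:pstar}, the choice of $C$, and~\eqref{eq:phi}, we have
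$$|S'| \ge \theta C \Big( \frac{p_0}{4r} \Big)^D k \, \phi(k)^{\rk(S')} \ge A_0 \lambda^{D+1} k \, \phi(k)^{\rk(S')} \ge A_0 \cdot \lambda k \cdot \phi(\lambda k)^{\rk(S')},$$
and the claim follows from~\eqref{eq:AKS:rank}.

Suppose now that $p > p_*$. Applying Observation~\ref{obs:descent} to $S'$ and $p/2$, we find $T \subset S'$ with
$$\Delta\big( \Gamma[T] \big) \le \frac{p}{2} \cdot |T| \qquad \text{and} \qquad |T| \ge \theta \Big( \frac{p}{2r} \Big)^{D - \rk(T)} N.$$
If $\rk(T) \ge 1$, then $|T| \ge B\nu/p \ge 2v(G_p)$, by~\eqref{eq:room},~\eqref{eq:p0} and Observation~\ref{obs:count}. By Observation~\ref{obs:greedy}, every embedding of $G_{p/2}$ into $T$ then extends to an embedding of $G_p$ into $T \subset S$, and hence to an embedding of $G$. So $(T,p/2)$ is good, contrary to the minimality of $p$. Therefore $T$ is independent, and $|T| \ge \theta B\nu$ by~\eqref{eq:room}.
\end{proof}

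Assume first that some vertex $x \in S$ lies in more than $p^{7/3}|S|^2$ triangles of $\Gamma[S]$. Each of them can be written as $xyz$ in such a way that either $xz$ and $yz$ have different colours, or all three edges have the same colour. By $(b)$, there are at most $r^2 p|S|$ choices for $y$ and the colours of $xz$ and $yz$. For one of these choices, the set $S'$ of corresponding vertices $z$ satisfies
$$|S'| \ge \frac{p^{4/3}}{r^2} \cdot |S| \ge p^{-2/3} \Big( \frac{p}{2r} \Big)^2 |S|.$$
Moreover $\rk(S') \le \rk(S) - 2$, since either two of the clique numbers $\omega_i$ drop, or one of them drops by at least two. By $(a)$, we may thus apply Claim~\ref{claim:independent} with $\theta = p^{-2/3}$. The independent set that we obtain has at least $v(G_p)$ vertices, by~\eqref{eq:p0} and Observation~\ref{obs:count}, so $G_p$ embeds into it.

We may therefore assume that every vertex of $\Gamma[S]$ lies in at most $p^{7/3}|S|^2$ triangles. By Claim~\ref{claim:independent} with $S' = S$ and $\theta = 1$, there is an independent set $I \subset S$ of size $\lfloor B\nu \rfloor \ge B\nu/2$, and $|I| \le p|S|$ by $(a)$ and~\eqref{eq:room}. By Observation~\ref{obs:count} and~\eqref{eq:p0}, the graph $G_p$ has at most $p^{-1/20}|I|$ vertices, and at most
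$$(2/c)^D \nu = \frac{cB\nu}{2} \le c|I|$$
of them have degree greater than $t$. Lemma~\ref{lem:embedding}, applied to $\Gamma[S]$, now gives an embedding of $G_p$ into $S$, and this completes the proof.
\end{proof}

\subsection*{Statement on AI use}

The proofs in this paper were found, and the paper was written, by an AI system.

\end{document}
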